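\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\fa}{\mathfrak a}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The growth of the Poincar\'e constant on Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lie groups, Poincar\'e inequality, volume growth}

\begin{abstract}
We study the best constant in the $L^p$-Poincar\'e inequality on the balls of a connected Lie group with a sub-Riemannian structure and a relatively invariant measure. We obtain the optimal general upper bound. If the group is amenable or the structure is Riemannian, we prove that the constant for the left Haar measure grows exponentially if and only if the group is nondoubling, and we determine the groups on which the growth is exponential for all, some or none of the relatively invariant measures. This fails in general: with three suitable vector fields, $\mathrm{SL}(3,\R)$ satisfies the scale-invariant Poincar\'e inequality on all balls.
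\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a noncompact connected Lie group with a H\"ormander system $\mathbf X$ of left-invariant vector fields, and let $\mu_\chi$ be the product of a right Haar measure and a positive character $\chi$. This paper is concerned with the least constant $P_p(r,\chi)$ such that
\begin{equation}\label{PI}
\|f-f_B\|_{L^p(B,\mu_\chi)}\le P_p(r,\chi)\,\||\nabla f|\|_{L^p(B,\mu_\chi)}
\end{equation}
for all smooth $f$ and all balls $B$ of radius $r$. Here $1\le p<\infty$, $f_B$ is the $\mu_\chi$-average of $f$ on $B$, and the same ball appears on both sides.

For the Haar measure of a group of polynomial growth, $P_p$ is $O(r)$; see~\cite{HK,Jerison}. In general, Bruno, Peloso and Vallarino~\cite[Theorem 3.1]{BPV} proved that
\begin{equation}\label{old}
P_p(r,\chi)\le C\,\e^{[2c(\chi)+c(\chi\delta^{-1})]r/p}\,D(r,\chi)^\alpha\,r,
\end{equation}
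where $\delta$ is the modular function, $c(\chi)=|\nabla\chi(e)|$, $D(r,\chi)$ is the doubling constant up to scale $r$, and $\alpha$ is unspecified. They also gave an exponential lower bound for certain measures on the $ax+b$ groups. This leaves two questions: what is the optimal form of~\eqref{old}, and does the failure of doubling force exponential growth?

In Section~\ref{sec:upper} we replace the right-hand side of~\eqref{old} by $C\mu_\chi(B_r)^{1/p}$, with an additional factor $r^{1-1/p}$ for the Haar measure of an amenable unimodular group. This bound is attained for every $p$.

Our main results concern the second question. Suppose that $G$ is amenable, or that $\mathbf X$ is a basis of the Lie algebra. In Sections~\ref{sec:exp} and~\ref{sec:poly} we prove that, for the left Haar measure, \emph{the constant grows exponentially if and only if the volume does}. We also obtain a trichotomy. On groups of polynomial growth the constant is polynomially bounded for all $\chi$, although $\mu_\chi$ is nondoubling for $\chi\ne1$. On the other amenable groups which satisfy Varopoulos' condition (NC), both behaviours occur. On all the remaining groups, the growth is exponential for every $\chi$.

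One would expect the same for all sub-Riemannian structures. In Section~\ref{sec:SL3} we show that this is false: there are three vector fields on $\mathrm{SL}(3,\R)$ for which $P_p(r,1)\approx r$. We do not classify such exceptional structures, nor, except on the $ax+b$ groups, do we find the exact set of characters with exponential growth in the middle case of the trichotomy.

Upper bounds in terms of the volume, obtained by chaining along geodesics, are known for graphs and manifolds~\cite{BCH,LSTV,MM}, and Section~\ref{sec:upper} adapts that idea. On trees, Levi, Santagati, Tabacco and Vallarino~\cite{LSTV} proved exponential growth for the counting measure and a linear bound for flow measures. Benjamini, Schramm and Tim\'ar~\cite{BST} found very well connected subsets of products of trees, and Hume, Mackay and Tessera~\cite{HMT} found them in many Lie groups of exponential growth. Their results show that our lower bound must use the precise shape of the balls. In our counterexample the balls themselves are sets of this kind.

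\section{Setting and Preliminaries}
We keep the notation of~\cite{BPV}. The fields $\mathbf X=\{X_1,\dots,X_\ell\}$ are linearly independent, generate the Lie algebra $\mathfrak g$, and are declared orthonormal. We write $|\nabla f|^2=\sum_j(X_jf)^2$, $d_C$ for the Carnot--Carath\'eodory distance, $|x|=d_C(e,x)$ and $B_r=B(e,r)$. The measure $\lambda=\mu_\delta$ is a left Haar measure. With $\mu=\mu_\chi$ and $\psi=\chi\delta^{-1}$,
\[
\dd\mu=\psi\,\dd\lambda,\qquad \mu(xE)=\psi(x)\mu(E),\qquad \mu(Ex)=\chi(x)\mu(E).
\]
Thus it suffices to consider~\eqref{PI} for $B=B_r$. Constants $c,C>0$ may depend on $G,\mathbf X,\chi,p$, but not on $r$. We say that $P_p=P_p(\cdot,\chi)$ is \emph{exponential} if $\liminf_{r\to\infty}r^{-1}\log P_p(r)>0$, and \emph{polynomial} if $P_p(r)\le Cr^C$ for $r\ge1$.

If $x\in B_{r+s}$, then $B_{r+1}\cap B(x,s+1)$ contains a unit ball. Integration in $x$ gives $\lambda(B_1)\mu(B_{r+s})\le\mu(B_{r+1})\mu(B_{s+1})$. Hence $\mu(B_{r+1})\le C\mu(B_r)$ for $r\ge1$, and the limit
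\[
h=h(\chi)=\lim_{r\to\infty}r^{-1}\log\mu_\chi(B_r)
\]
exists. Since $\sup_{B_r}\psi=\e^{c(\psi)r}$, we have $h\ge c(\psi)$.

By convolution on the left, \eqref{PI} extends to locally Lipschitz functions. Applying it to a cutoff function of $d_C(\cdot,F)$, we see that for Borel sets $F$ with $\mu(FB_1\cap B_r)\le\mu(B_r)/2$,
\begin{equation}\label{cheeger}
\mu(F\cap B_r)\le C\,P_p(r)^p\,\mu\big((FB_1\setminus F)\cap B_r\big).
\end{equation}

Suppose that $G$ is amenable, and let $t\colon G\to\fa$ be its largest quotient which is a vector group. The positive characters are the functions $\e^{\omega\circ t}$, $\omega\in\fa^*$. The quotient of $d_C$ is a Euclidean distance on $\fa$, by which we identify $\fa^*$ with $\fa$; then $c(\e^{\omega\circ t})=|\omega|$. Since $G$ is a compact extension of its radical, $\Ad(g)$ acts on each composition factor of $\mathfrak g$ as a similarity, of ratio $\e^{\beta(t(g))}$ say. We call the nonzero $\beta$'s the \emph{roots}. Following~\cite{Var}, $G$ satisfies (NC) if $0$ is not in the convex hull of the roots. A connected Lie group has polynomial growth if it is amenable and has no roots, and exponential growth otherwise~\cite{Guiv}.

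\section{The local Poincar\'e inequality}\label{sec:upper}
\begin{theorem}\label{thm:upper}
For all $G$, $\mathbf X$, $\chi$ and $p\in[1,\infty)$,
\[
P_p(r,\chi)\le C\,r^{1-1/p}\mu_\chi(B_r)^{1/p}\qquad\forall r\ge1.
\]
The factor $r^{1-1/p}$ can be omitted, except possibly when $G$ is amenable and unimodular and $\chi=1$.
\end{theorem}

We use~\eqref{old} only for $r\le1$, where it is Jerison's inequality. Given $f\in C^\infty(G)$, let $u=|\nabla f|\mathbf 1_{B_r}$, let $Af(y)$ be the $\lambda$-average of $f$ on $B(y,1)$, and set
\[
S_au(y)=\int_{B(y,a)}u\,\dd\lambda,\qquad Tu=\sum_{i\ge0}\frac{2^{-i}}{\lambda(B_{2^{1-i}})}S_{2^{1-i}}u.
\]
As superpositions of right translations by bounded elements, $S_a$ and $T$ are bounded on $L^p(\mu)$.

\begin{lemma}\label{lem:chain}
\textup{(i)} If $|y|,|y'|\le r-1$ and $d_C(y,y')\le1$, then $|Af(y)-Af(y')|\le CS_2u(y)$.

\textup{(ii)} Let $x\in B_r$, and let $x'$ lie at distance $\min(1,|x|)$ from $x$ on a geodesic to $e$. Then $|f(x)-Af(x')|\le CTu(x)$.
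\end{lemma}

\begin{proof}
In (i), both unit balls lie in $B_r$ and contain a common ball of radius $1/2$, so the $L^1$-Poincar\'e inequality at scale $1$ applies. In (ii), let $x_i$ be the point of the geodesic at distance $\min(2^{-i},|x|)$ from $x$. The balls $B(x_i,2^{-i})$ decrease and lie in $B_r\cap B(x,2^{1-i})$. By local doubling and the $L^1$-Poincar\'e inequality, the averages of $f$ on two consecutive ones differ by at most a constant times the $i$-th term of $Tu(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For integers $0\le k\le r-1$ let $W_k=\{y\colon ||y|-k|<2\}$. Lemma~\ref{lem:chain}, applied along a geodesic from $e$ to $x\in B_r$, gives
\[
|f(x)-Af(e)|\le CTu(x)+C\sum_k\Big(\int_{W_k\cap B(x,r-k+2)}u^p\,\dd\lambda\Big)^{1/p}.
\]
By Fubini's theorem, the $k$-th term has norm $\mu(B_{r-k+2})^{1/p}\|u\|_{L^p(W_k,\mu)}$ in $L^p(\mu)$. The $W_k$ have bounded overlap, so H\"older's inequality gives the first statement.

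The second follows once $\mu(B_{r-k})\le C\e^{-ck}\mu(B_r)$. If $\chi\ne1$ or $\psi\ne1$, this holds because $B_sx\cup xB_s\subset B_{s+1}$ for $x\in B_1$. If $\mu=\lambda$ and $G$ is nonamenable, F{\o}lner's criterion gives $a,c>0$ with $\lambda(B_aB_s)\ge(1+c)\lambda(B_s)$ for all $s$.
\end{proof}

\subsection{Optimality}
Let $G=\R^{n-1}\rtimes\R^+$ with the hyperbolic metric, so that $\cosh|(x,a)|=(1+a^2+|x|^2)/(2a)$. Let $\chi(x,a)=a^\gamma$, so that $\dd\mu=a^{\gamma-1}\dd x\,\dd a$. Exponential growth was proved in~\cite{BPV} for $\gamma<-(p+n-1)/2$.

\begin{proposition}
On this group, $P_p$ is exponential if $\gamma<0$, while $P_p(r)\le Cr$ if $\gamma\ge0$. If $-p<\gamma<-(n-1)/2$, then $P_p(r)\approx\mu(B_r)^{1/p}$ for large $r$.
\end{proposition}

\begin{proof}
Let $\gamma<0$ and $f(x,a)=\phi(x)\phi_1(a)$. Here $\phi\neq0$ is smooth, odd and supported in $|x|\le1$, and $\phi_1$ is smooth, equal to $1$ on $(0,1]$ and to $0$ on $[2,\infty)$. For large $r$, the ball $B_r$ contains $\{|x|\le1,\ 3\e^{-r}\le a\le1\}$. Hence $f_{B_r}=0$ and
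\[
\int_{B_r}|f|^p\,\dd\mu\ge c\,\e^{|\gamma|r},\qquad\int_{B_r}|\nabla f|^p\,\dd\mu\le C\int_{\e^{-r}}^2a^{p+\gamma-1}\,\dd a.
\]
So $P_p$ is exponential, and $P_p(r)\ge c\e^{|\gamma|r/p}$ if $\gamma>-p$. If $\gamma<-(n-1)/2$, then also $\mu(B_r)\le C\int_{\e^{-r}}^\infty(a\e^r)^{(n-1)/2}a^{\gamma-1}\dd a\le C\e^{|\gamma|r}$.

Let $\gamma\ge0$, $r\ge10$ and $g\in B_r$. Move $g$ into $B_{r-5}$ along a geodesic to $e$, and then vertically up to height $\e^{r-5}$. By convexity the vertical segment lies in $B_{r-3}$, and it ends within distance $1$ of $o=(0,\e^{r-5})$. Since upward vertical rays approach each other, Lemma~\ref{lem:chain} gives
\[
|f(g)-Af(o)|\le CTu(g)+C\sum_{0\le j\le2r}S_Cu\big(g\cdot(0,\e^j)\big).
\]
The $j$-th term has norm at most $C\e^{-\gamma j/p}\|u\|_{L^p(\mu)}$.
\end{proof}

For $n=2$ the range $-p<\gamma<-1/2$ is never empty, so Theorem~\ref{thm:upper} is sharp for every $p$. The case $G=\R$, $\chi=1$ shows that $r^{1-1/p}$ cannot always be omitted.

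\section{Exponential growth of the constant}\label{sec:exp}
\begin{theorem}\label{thm:exp}
The constant $P_p(\cdot,\chi)$ is exponential for all $p\in[1,\infty)$ in each of the following cases:
\begin{itemize}
\item[(a)] $G$ is amenable and $h(\chi)>c(\chi\delta^{-1})$;
\item[(b)] $G$ is nonamenable and $\mathbf X$ is a basis of $\mathfrak g$.
\end{itemize}
\end{theorem}

We shall describe the balls, up to subexponential errors, by products of boxes in a nilpotent group. In case (b) this leads to an explicit test function. Case (a) is harder, because the mass of the ball may be spread among many families of broken geodesics. There we single out one family by an extremal property, and show that it is almost disconnected from the rest of the ball.

\subsection{Polynomial maps}
The next lemma combines standard tools of real algebraic geometry. We write $|E|$ for Lebesgue measure.

\begin{lemma}\label{lem:poly}
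Let $\Psi\colon\R^k\to\R^m$, $k\ge m$, be a polynomial map of degree at most $d$. Let $Q=[-1,1]^k$, and let $J>0$ be the largest modulus of a coefficient of an $m\times m$ minor of $\dd\Psi$. With constants depending only on $k,m,d$:
\begin{itemize}
\item[(i)] $|\Psi(Q)|\le CJ$;
\item[(ii)] $|\Psi(Z)|\ge c|Z|^CJ$ for Borel sets $Z\subset2Q$;
\item[(iii)] if $Y\subset\Psi(Q)$ and $|Y|\ge\epsilon J$, $0<\epsilon\le1$, then $|\Psi^{-1}(Y)\cap2Q|\ge c\epsilon^C$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Q_\epsilon$ be the subset of $Q$ where all minors have modulus at most $\epsilon J$. By semialgebraic choice, it contains a semialgebraic set of bounded complexity which $\Psi$ maps bijectively onto $\Psi(Q_\epsilon)$. This set has dimension at most $m$, so its $\mathcal H^m$-measure is bounded by the Cauchy--Crofton formula; see~\cite{YC} for both facts. The area formula yields $|\Psi(Q_\epsilon)|\le C\epsilon J$. Taking for $\epsilon$ a large constant gives (i).

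By the Remez inequality~\cite{BG}, a polynomial of bounded degree with largest coefficient $J$ has modulus at most $\epsilon J$ on a subset of $2Q$ of measure at most $C\epsilon^{c}$. So some minor has modulus at least $c|Z|^CJ$ on half of $Z$. Choose a slice of this half, parallel to the $m$ variables of the minor, of measure at least $c|Z|$. On it $\Psi$ has bounded multiplicity by B\'ezout's theorem, and the area formula gives (ii).

In (iii), half of $Y$ lies outside $\Psi(Q_{c\epsilon})$. If $y=\Psi(x)$ is in this half and $x\in Q$, some minor has modulus at least $c\epsilon J$ on a ball of radius $c\epsilon$ about $x$. By Cramer's rule, the fibre of $y$ is there locally a graph of slope at most $C/\epsilon$ over the other $k-m$ variables. Its projection therefore covers a ball of radius $c\epsilon^2$, and $\mathcal H^{k-m}(\Psi^{-1}(y)\cap2Q)\ge c\epsilon^{2k}$. The coarea formula concludes the proof.
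\end{proof}

\subsection{Coordinates and boxes}
We first attach to $G$ a simply connected solvable group $H$, and a connected nilpotent subgroup $N\supset[H,H]$.

If $G$ is amenable, let $\bar G$ be its quotient by the maximal compact normal subgroup. The nilradical of $\bar G$ is simply connected; let $N$ be its intersection with $\ker t$. Then $\bar G/N$ is amenable and has reductive Lie algebra, so it is the direct product of a compact group and $\fa$. Let $H_1=H$ be the preimage of $\fa$.

If $G$ is nonamenable, in this subsection we replace it by its universal cover $\bar G=R\rtimes(S_c\times S)$. Here $R$ is the radical, $S_c$ is compact, and $S=N_SA_SK$ is semisimple without compact factors. The centre of $S$ has a torsion-free subgroup $Z$ of finite index which is central in $\bar G$. Set $H_1=RN_SA_S\times Z$, $H=RN_SA_S\times(Z\otimes\R)$, $N=[H,H]$ and $\fa=H/N$.

In both cases $H_1$ is closed and cocompact in $\bar G$. Write $\bar G=H_1K_0$ with a bounded Borel transversal $K_0\ni e$, contained in $\ker t$ in the amenable case. The resulting map $q\colon G\to H_1$ sends $\lambda$ to a left Haar measure.

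Let $\mathfrak c$ be a Cartan subalgebra of $\mathfrak h$, and let $\iota\colon\fa\to H$ be the exponential of a linear section $\fa\to\mathfrak c$. We write $q(g)=n(g)\,\iota(t(g))$ with $n(g)\in N$. The real parts of the weights of $\mathfrak c$ define a grading of $\mathfrak n$ by $\fa^*$. Choose a homogeneous basis $e_1,\dots,e_m$, of weights $\beta_1,\dots,\beta_m$, and integers $d_j$ such that the $e_j$ with $d_j\ge d$ span the $d$-th term of the lower central series. Then $a_te_j=\e^{\beta_j(t)}e_j$ defines automorphisms $a_t$ of $N$. The left Haar measure of $H$ is $\e^{-\bar\beta(t)}\dd n\,\dd t$, where $\bar\beta=\sum_j\beta_j$. In the amenable case the nonzero $\beta_j$ are the roots.

Fix a left-invariant Riemannian distance $d_N$ on $N$, and for $\theta\ge0$ let
\[
U(t,\theta)=\{a_t(n)\colon d_N(e,n)\le\e^\theta\}.
\]
Up to a bounded change of $\theta$, this is the box $|x_j|\le\e^{\beta_j(t)+d_j\theta}$ in exponential coordinates~\cite{Guiv}. In particular,
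\begin{equation}\label{shift}
U(t',\theta)\subset U(t,\theta+C|t-t'|+C).
\end{equation}
Given $v\in\fa$, the sign of $\beta_j(v)$ defines three subgroups $N^-,N^0,N^+$. By the Campbell--Hausdorff formula, their product in any order parametrizes $N$ polynomially and preserves Haar measure. Moreover, up to a bounded change of $\theta$, each $U(t,\theta)$ is the product of its intersections with them. Taking $v=t''-t$, we get $U(t',\theta)\subset U(t,\theta+C)U(t'',\theta+C)$ for $t'\in[t,t'']$. By induction, if $t_0,\dots,t_M$ lie in this order on a segment,
\begin{equation}\label{straight}
U(t_0,\theta)\cdots U(t_M,\theta)\subset U(t_0,\theta+CM)\,U(t_M,\theta+CM).
\end{equation}

On $\mathfrak n$, the map $a_{-t}\Ad(\iota(t))$ preserves the grading, and it and its inverse grow polynomially in $t$. The element $\iota(t)\iota(t')\iota(t+t')^{-1}$ depends polynomially on $t,t'$ and lies in $\exp(\mathfrak c\cap\mathfrak n)$, which the $a_t$ fix. Consequently, if $r\geq2$, $d_C(g,g')\le4$ and $|t(g)|\le Cr$, then
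\begin{equation}\label{step}
|t(g)-t(g')|\le C,\qquad n(g')\in n(g)\,U(t(g),C\log r).
\end{equation}

\emph{Convention.} In the rest of this section $r\to\infty$ along a sequence. We write $U_t^\theta$ for $U(rt,r\theta+o(r))$, and $U_t=U_t^0$. An inclusion between products of such sets means that it holds after enlarging the terms $o(r)$ on the right, and an equality means two inclusions. For instance, $U_tU_t=U_t$. For subsets $E=E_r$ of $N$, or of a specified subgroup with its Haar measure, we set $[E]=\lim r^{-1}\log|E_r|$.

Fix $\omega\in\fa^*$, and put
\[
\omega_\Lambda=\omega-\sum_{j\in\Lambda}\beta_j\quad(\Lambda\subset\{1,\dots,m\}),\qquad\Phi_\omega=\max_\Lambda\omega_\Lambda.
\]
For a polygon $\gamma=(t_0,\dots,t_k)$ in $\fa$, always with $t_0=0$, and for $\eta\ge0$, let
\[
E_\gamma=U_{t_0}\cdots U_{t_k},\qquad m_\gamma(\eta)=(\omega-\bar\beta)(t_k)+[E_\gamma U_{t_k}^\eta].
\]
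The set $E_\gamma U^\eta_{t_k}$ is the image of a cube under a diagonal linear map followed by a fixed polynomial map. Each coefficient of a minor is a constant times a monomial in the diagonal entries. Hence, by Lemma~\ref{lem:poly},
\begin{equation}\label{trop}
m_\gamma(\eta)=\max\Big\{\sum_{i=1}^kw_i(t_i-t_{i-1})+s\eta\Big\},
\end{equation}
where $(w_1,\dots,w_k,s)$ runs over a finite subset of $(\fa^*)^k\times\mathbb N$ which does not depend on the vertices. If $\gamma$ has only one nonzero edge $x$, then $[E_\gamma]=\sum_j\max(\beta_j(x),0)$, so $m_\gamma(0)=\Phi_\omega(x)$. Thus $w_i\le\Phi_\omega$ for every $w_i$ in~\eqref{trop}.

\begin{lemma}\label{lem:tubes}
There are an integer $k_0$ and a covering of $B_r$ by $\e^{o(r)}$ Borel sets, called tubes, with the following property. For any sequence of tubes $\mathcal T=\mathcal T_r$ there are, along a subsequence, a polygon $\gamma=(t_0,\dots,t_k)$ with $k\le k_0$ and points $e=g_0,\dots,g_k$ such that $\sum_id_C(g_{i-1},g_i)\le r$, $t(g_i)/r\to t_i$, $t=rt_k+o(r)$ on $\mathcal T$, and
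\[
\int_{\mathcal T}\e^{\omega\circ t}\,\dd\lambda\le\e^{rm_\gamma(0)+o(r)}.
\]
If $G$ is amenable and $\gamma$ has length $1$, then $n(\mathcal T)\subset E_\gamma$.
\end{lemma}

\begin{proof}
Let $M=M(r)\to\infty$ so slowly that $M\log r=o(r)$ and the constants $C_M$ below are $\e^{o(r)}$. Divide a geodesic from $e$ to $g\in B_r$ into $M$ equal parts, and round the values of $t$ at the division points to points $\tau_0,\dots,\tau_M$ of a fixed lattice. Only $\e^{o(r)}$ sequences arise. By~\eqref{shift} and~\eqref{step},
\[
|t(g)-\tau_M|\le C,\qquad n(g)\in U(\tau_0,\theta)\cdots U(\tau_M,\theta),\quad\theta=Cr/M.
\]
These two conditions define a tube.

The product map of $N$ has degree bounded independently of the number of factors. So a monomial in a minor, together with the columns of that minor, involves fewer than $k_0$ factors, with $k_0$ independent of $M$. Select these factors for the largest coefficient, together with the first and the last factor. That coefficient is unchanged if the other factors are deleted. By Lemma~\ref{lem:poly}, the measure of the whole product is at most $C_M$ times that of the selected product. Take for $g_i$ the selected division points of one geodesic which gives rise to the tube, and pass to a subsequence along which $k$ is constant and $t(g_i)/r$ converges. This proves the estimate.

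In the amenable case $t$ is $1$-Lipschitz. If $\gamma$ has length $1$, the chain of the $\tau_j$ between two selected indices exceeds its chord in length by $o(r)$. As the norm is Euclidean, these $\tau_j$ are within $o(r)$ of points lying in order on the chord. Now apply~\eqref{shift} and~\eqref{straight}.
\end{proof}

\subsection{The nonamenable case}
\begin{proof}[Proof of Theorem~\ref{thm:exp}(b)]
Let $y\in G$, and let $\mathfrak w\subset\mathfrak g$ be the spectral subspace of $\Ad(y)$ for the eigenvalues $\nu$ with $|\nu|<1$. It is a subalgebra which consists of ad-nilpotent elements and meets the centre trivially. So $\Ad$ maps $W=\exp\mathfrak w$ isomorphically onto a unipotent group, and $W$ is closed. It follows that $\lambda(B_1y^kB_1)$ is at least a constant times the Haar measure of $y^{-k}(W\cap B_1)y^k$ in $W$. Letting $k\to\infty$, we obtain
\begin{equation}\label{eig}
\log\psi(y)+\sum_{|\nu|<1}\log|\nu|^{-1}\le h|y|.
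\end{equation}

We now work on $\bar G$ with the lifted metric; $h$ still refers to $G$. Write $\psi=\e^{\omega\circ t}$ on $H_1$, and for $w\in\fa^*$ let $\|w\|=\sup_{y\in H_1\setminus\{e\}}w(t(y))/|y|$. Let $\alpha$ be a simple restricted root of $S$. As an element of $\fa^*$ it is one of the $\beta_j$, say $\beta_1$. For $y\in H_1$, the moduli of the eigenvalues of $\Ad(y)$ include the numbers $\e^{\beta_j(t(y))}$ and, in addition, $\e^{-\alpha(t(y))}$. Hence~\eqref{eig} gives
\[
\|\omega_\Lambda\pm\alpha\|\le h\qquad\text{whenever }1\notin\Lambda.
\]
Fix such a $\Lambda$, and define the Busemann-type functions
\[
b_\pm(x)=\sup_{y\in H_1}\big[(\omega_\Lambda\pm\alpha)(t(y))-h\,d_C(y,x)\big].
\]
They are $h$-Lipschitz, and $b_\pm(yx)=(\omega_\Lambda\pm\alpha)(t(y))+b_\pm(x)$ for $y\in H_1$. Choose $Y$ in the Lie algebra of $A_S$ with $\alpha(Y)=1$. If $x=yk$ with $k\in K_0$, then $(b_+-b_-)/2$ has derivative $1$ along the curve $y\exp(sY)k$. \emph{Since the metric is Riemannian}, this curve has speed at most a constant $C_0$. Thus $|\nabla(b_+-b_-)/2|\ge1/C_0$ almost everywhere. By the parallelogram law, $(b_++b_-)/2$ is Lipschitz with constant $h'=(h^2-C_0^{-2})^{1/2}$. Therefore $\|\omega_\Lambda\|\le h'$, and
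\[
\|\omega_\Lambda\pm\alpha/2\|\le h'':=(h+h')/2<h.
\]
The function $\Phi_{\omega+\alpha/2}$ is the maximum of these functionals, so $\Phi_{\omega+\alpha/2}(t(g')-t(g))\le h''d_C(g,g')+C$.

Let $\tau(g)=\alpha(\log a)$ and $\xi(g)=\xi_0(n)$, where $nak$ is the Iwasawa decomposition of the image of $g$ in $\Ad(S)$, and $\xi_0\colon N_S\to\R$ is a nontrivial homomorphism of weight $\alpha$. These functions descend to $G$. By $H_1$-equivariance, $\tau=\alpha\circ t+O(1)$, $|\nabla\tau|\le C$ and $|\nabla\xi|\le C\e^\tau$. Lemma~\ref{lem:tubes} for $\omega+\alpha/2$, together with~\eqref{trop}, gives
\begin{equation}\label{small}
\int_{B_r}\e^{\tau/2}\,\dd\mu\le\e^{h''r+o(r)}
\end{equation}
on $\bar G$, and a fortiori on $G$, where the right-hand side is at most $C\e^{-cr}\mu(B_r)$.

Let $\xi_r$ be a median of $\xi$ on $B_{r-1}\subset G$. Left translation by a suitable element of $B_1$ adds a constant $b>0$ to $\xi$. So $\{\xi\le\xi_r\}$ and $\{\xi\ge\xi_r+b\}$ both occupy a fixed proportion of $B_r$. Let $\phi$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[b,\infty)$, and let $f=\phi(\xi-\xi_r)\phi(-\tau)$. By~\eqref{small}, $f$ takes each of the values $0$ and $1$ on a fixed proportion of $B_r$. Since $|\nabla f|^p\le C\e^{\tau/2}$, \eqref{small} also gives $P_p(r)^p\ge c\,\e^{cr}$.
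\end{proof}

\subsection{The amenable case}
From now on $G$ is amenable and $\psi=\e^{\omega\circ t}$.

\begin{lemma}\label{lem:fill}
For every polygon $\gamma=(t_0,\dots,t_k)$ of length $1$ there are Borel sets $Y_\gamma\subset B_r$ such that $t=rt_k+O(1)$ on $Y_\gamma$, $n(Y_\gamma)\subset E_\gamma$ and $\mu(Y_\gamma)=\e^{rm_\gamma(0)+o(r)}$. Moreover,
\begin{equation}\label{entropy}
h=\max_\Lambda|\omega_\Lambda|.
\end{equation}
\end{lemma}

\begin{proof}
Let $y_i\in H$ be the image under $q$ of the endpoint of the horizontal lift of the segment from $0$ to $(r-C)(t_i-t_{i-1})$; the lift has the same length as the segment. As in the proof of Lemma~\ref{lem:tubes}, $y_i\in U_0\,\iota(t(y_i))\,U_0$. Let $Y_\gamma$ be the preimage under $q$ of the set of all $x_0y_1x_1\cdots y_kx_k\iota(\tau)$, with $d_N(e,x_i)\le1$ and $|\tau|\le1$. It lies in $B_r$ if $C$ is large. For fixed $\tau$, the $N$-coordinate of this product is $\prod_ia_{rt_i}(\tilde x_i)$, where the $\tilde x_i$ range independently over subsets of $U_0$ of measure $\e^{o(r)}$. Lemma~\ref{lem:poly} gives the value of $\mu(Y_\gamma)$. Polygons with one edge yield ``$\ge$'' in~\eqref{entropy}, while Lemma~\ref{lem:tubes} and~\eqref{trop} yield ``$\le$''.
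\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}(a)]
The hypothesis reads $h>|\omega|$.

\emph{Step 1: an extremal polygon.} Call a polygon \emph{extremal} if it has length $1$, has at most $k_0$ edges, all nonzero, and satisfies $m_\gamma(0)=h$. Such polygons exist by~\eqref{entropy}. In~\eqref{trop} we have $|w_i|\le h$. So extremality means that in some term each $w_i$ is $h$ times the direction of the $i$-th edge, and the right derivative of $m_\gamma$ at $0$ is then the largest $s$ among these terms. Both depend only on the directions of the edges. Let $s_0$ be the least value of this derivative. By convexity,
\begin{equation}\label{minimal}
m_{\gamma'}(\eta)\ge h+s_0\eta\qquad\text{for all extremal $\gamma'$ and all }\eta\ge0.
\end{equation}
Choose directions for which $s_0$ is attained, and let $v$ be the last one. Given a small $\zeta>0$, let $\gamma$ be an extremal polygon with these directions whose last edge has length at least $1-\zeta$. Its endpoint $t_*$ satisfies $\langle v,t_*\rangle\ge1-2\zeta$.

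Since $\Phi_\omega(v)=h$, we have $hv=\omega_\Lambda$ with $\Lambda=\{j\colon\beta_j(v)<0\}$. This set is nonempty because $h>|\omega|$. No root $\beta_j$ vanishes at $v$, since otherwise $|\omega_\Lambda-\beta_j|>h$. Let $N^-,N^0,N^+$ be the subgroups defined by $v$, let $L=N^-N^0$, and write $n=\pi(n)n^+$ with $\pi(n)\in L$, $n^+\in N^+$. With $s^+=\sum_{\beta_j(v)>0}d_j$, and with measures taken in $N^+$,
\begin{equation}\label{plus}
(\omega-\bar\beta)(t)+[N^+\cap U_t^\eta]=h\langle v,t\rangle+s^+\eta.
\end{equation}
Finally, with measures taken in $L$, set
\[
z=\Big(1-\frac1{4k_0}\Big)v,\qquad\Omega^\eta=L\cap U_z^\eta,\qquad\varphi_{\gamma'}(\eta)=[\pi(E_{\gamma'})\Omega^\eta].
\]
The argument which gave~\eqref{trop} shows that each $\varphi_{\gamma'}$ is convex.

\emph{Step 2: almost straight polygons.} We claim that, if $\zeta$ is small, then for small $\eta\geq0$
\begin{equation}\label{product}
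E_\gamma=\pi(E_\gamma)(N^+\cap U_{t_*}),\qquad m_\gamma(\eta)=\varphi_\gamma(\eta)+h\langle v,t_*\rangle+s^+\eta.
\end{equation}
We also claim that, for every extremal $\gamma'$ whose endpoint $t'$ satisfies $\langle v,t'\rangle\ge1-2\zeta$,
\begin{equation}\label{dilate}
n\in E_{\gamma'},\ \ 0\le x\le1\quad\Longrightarrow\quad\pi(n)\,(N^-\cap U_z)\,a_{xv}(n^+)\subset E_{\gamma'}.
\end{equation}

Let the vertex $t_i'$ of $\gamma'$ have arclength parameter $\sigma_i$. By the Cauchy--Schwarz inequality, $|t_i'-\sigma_iv|\le2\sqrt\zeta$, so $U_{t_i'}\subset U_{\sigma_iv}^\epsilon$ with $\epsilon=C\sqrt\zeta$. Choose $i$ with $\sigma_{i+1}-\sigma_i\ge1/k_0$, and let $y=(\sigma_i+\sigma_{i+1})v/2$. No root vanishes at $v$. Hence, for small $\zeta$, we have $U_y\subset U_{t_i'}U_{t'_{i+1}}$, and $U_y$ contains
\[
N^+\cap U^\epsilon_{\sigma_iv},\qquad N^-\cap U^\epsilon_{\sigma_{i+1}v},\qquad N^-\cap U_z^\epsilon.
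\]
Thus $E_{\gamma'}=I_1I_2$, where, by~\eqref{straight},
\begin{align*}
I_1&=U_{t_0'}\cdots U_{t_i'}U_y\subset U_0^\epsilon U^\epsilon_{\sigma_iv}U_y\subset L\,U_y,\\
I_2&=U_yU_{t'_{i+1}}\cdots U_{t'}\subset U_yU^\epsilon_{\sigma_{i+1}v}U_v^\epsilon\subset U_y\,(N^0\cap U_0^\epsilon)\,N^+.
\end{align*}
Splitting the middle factor as $U_y=(L\cap U_y)(N^+\cap U_y)$, we can write any $n\in E_{\gamma'}$ as $l\cdot n^0n^+$, with $l\in I_1\cap L$, $n^0\in N^0\cap U_0^\epsilon$ and $n^0n^+\in I_2$. For $n^-\in N^-\cap U_z$ we have $n^0n^-(n^0)^{-1}\in N^-\cap U_z^\epsilon\subset U_y$. Since $a_{xv}$ fixes $n^0$ and preserves $I_2$,
\[
\pi(n)\,n^-a_{xv}(n^+)=l\,\big(n^0n^-(n^0)^{-1}\big)\,a_{xv}(n^0n^+)\in I_1I_2.
\]
This is~\eqref{dilate}.

For $\gamma'=\gamma$ choose the last edge. Then $I_2=(L\cap U_y)(N^+\cap U_{t_*})$, which gives the first part of~\eqref{product} and $\pi(E_\gamma)=I_1\cap L$. This set absorbs $N^-\cap U_y$ on the right. Hence $E_\gamma U_{t_*}^\eta=\pi(E_\gamma)\Omega^\eta(N^+\cap U_{t_*}^\eta)$ for small $\eta$, and~\eqref{plus} gives the second part.

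\emph{Step 3: a consequence of the Poincar\'e inequality.} Suppose, for a contradiction, that $P_p(r)\le\e^{o(r)}$ along a sequence. Fix $\theta>0$ so small that~\eqref{product} holds and $m_\gamma(\eta)=h+s_0\eta$ for $0\le\eta\le3\theta$. Write $\pi(g)=\pi(n(g))$ and $n^+(g)=n(g)^+$, and let
\[
\mathcal R=\big\{g\colon|t(g)-rv|\le3\sqrt\zeta\,r,\ \ n^+(g)\in U(t(g),\theta r)\big\}.
\]
Endow $L$ with the distance $d_r(l,l')=d_N(a_{-rz}l,a_{-rz}l')$. For small $\zeta$, we have $\beta_j(t(g))\le r\beta_j(z)$ whenever $g\in\mathcal R$ and $\beta_j(v)\le0$. So by~\eqref{step}, if $g\in\mathcal R$ and $d_C(g,g')<1$,
\begin{equation}\label{frozen}
d_r(\pi(g),\pi(g'))\le\e^{\theta r+o(r)},\qquad n^+(g')\in U(t(g'),\theta r+o(r)).
\end{equation}
Let $\varrho=\e^{2\theta r}$, and for $l\in L$ define
\begin{align*}
F(l,a)&=\{g\in\mathcal R\colon d_r(l,\pi(g))\le a\},\\
\partial(l)&=\{g\in B_r\cap(\mathcal RB_1\setminus\mathcal R)\colon d_r(l,\pi(g))\le3\varrho\}.
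\end{align*}
By~\eqref{plus} and~\eqref{frozen},
\[
\mu(F(l,2\varrho)B_1\cap B_r)\le\exp\Big(r\Big(h+\sum_{j\in\Lambda}\beta_j(z)+C\theta\Big)+o(r)\Big).
\]
As $\Lambda\ne\emptyset$, this is less than $\mu(B_r)/2$ if $\theta$ is small. So~\eqref{cheeger} applies to $F(l,a)$ for $\varrho\le a\le2\varrho$. Within $B_r$, the set $F(l,a)B_1\setminus F(l,a)$ is covered by $\partial(l)$ and the shell $F(l,a+\e^{\theta r+o(r)})\setminus F(l,a)$. Choosing the lightest shell, we get, uniformly in $l$,
\begin{equation}\label{cell}
\mu(F(l,\varrho)\cap B_r)\le\e^{o(r)}\Big(\e^{-\theta r}\mu(F(l,3\varrho)\cap B_r)+\mu(\partial(l))\Big).
\end{equation}

The set $Y_\gamma$ of Lemma~\ref{lem:fill} has measure $\e^{hr+o(r)}$, and lies in $\mathcal R$ by~\eqref{product}. Let $l$ run over a maximal $\varrho$-separated subset of $\pi(Y_\gamma)$. The sets $F(l,\varrho)$ cover $Y_\gamma$. Since $N$ is doubling, the sets $F(l,3\varrho)\cup\partial(l)$ have bounded overlap. Those $l$ for which the first term on the right of~\eqref{cell} dominates therefore account for an exponentially small part of $Y_\gamma$, and we discard them. To each remaining $l$ assign a tube containing the largest share of $\partial(l)$.

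There are only $\e^{o(r)}$ tubes. Hence we find a tube $\mathcal T$ such that, with unions over the $l$ assigned to $\mathcal T$, both
\[
Y=Y_\gamma\cap\bigcup_lF(l,\varrho)\qquad\text{and}\qquad Y'=\mathcal T\cap\bigcup_l\partial(l)
\]
have measure $\e^{hr+o(r)}$. Each of $\pi(Y)$, $\pi(Y')$ lies within $d_r$-distance $4\varrho$ of the other, so
\begin{equation}\label{same}
\pi(Y)\Omega^\eta=\pi(Y')\Omega^\eta\qquad(\eta\ge2\theta).
\end{equation}
Pass to a subsequence, and let $\gamma'$ be the polygon which Lemma~\ref{lem:tubes} associates with $\mathcal T$, with null edges removed. Its length is at most $1$, and $h\le m_{\gamma'}(0)\le h\cdot\operatorname{length}(\gamma')$. So $\gamma'$ is extremal, and $n(Y')\subset E_{\gamma'}$. Let $t'$ be its endpoint.

\emph{Step 4: the contradiction.} From the measures of $Y$ and $Y'$ we get $[n(Y)]=[E_\gamma]$ and $[n(Y')]=[E_{\gamma'}]$. By Lemma~\ref{lem:poly}(iii), the preimages of $n(Y)$ and $n(Y')$ in the parameter cubes have measure $\e^{o(r)}$. By Lemma~\ref{lem:poly}(ii), we may then replace $E_\gamma$ and $E_{\gamma'}$ by $n(Y)$ and $n(Y')$ in the definitions of the functions $m$ and $\varphi$. Thus~\eqref{same} gives $\varphi_{\gamma'}=\varphi_\gamma$ on $[2\theta,3\theta]$. As $\varphi_\gamma$ is affine on $[0,3\theta]$ and $\varphi_{\gamma'}$ is convex,
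\begin{equation}\label{one}
\varphi_{\gamma'}(0)\ge\varphi_\gamma(0).
\end{equation}

Let $\eta=2\theta$. By~\eqref{frozen}, $n(Y')U_{t'}^\eta\subset\pi(Y')\Omega^\eta(N^+\cap U_{t'}^\eta)$. So~\eqref{plus} and~\eqref{minimal} give
\[
\varphi_\gamma(\eta)+h\langle v,t'\rangle+s^+\eta\ge m_{\gamma'}(\eta)\ge h+s_0\eta=m_\gamma(\eta).
\]
By~\eqref{product}, this means that
\begin{equation}\label{two}
\langle v,t'\rangle\ge\langle v,t_*\rangle\ge1-2\zeta.
\end{equation}
In particular $|t'-v|\le2\sqrt\zeta$, so the points $g\in Y'$ satisfy the first condition defining $\mathcal R$. They must therefore violate the second: $y=a_{-rt'}(n^+(g))$ has $d_N(e,y)\ge\e^{\theta r-o(r)}$.

The map $y\mapsto y^{-1}a_v(y)$ of $N^+$ is polynomial and triangular, with diagonal entries $\e^{\beta_j(v)}-1\ne0$, so its inverse is polynomial. Hence the endpoints of the curve $\{a_{xv}(y)\colon0\le x\le1\}$ are at distance at least $\e^{c\theta r}$, and its unit neighbourhood in $N^+$ has measure at least $c\,\e^{c\theta r}$. By~\eqref{dilate}, and since $E_{\gamma'}U_{t'}=E_{\gamma'}$, the set $E_{\gamma'}$ contains
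\[
\pi(g)\,(N^-\cap U_z)\,\Big(\bigcup_{0\le x\le1}a_{xv}(n^+(g))\,(N^+\cap U_{t'})\Big)\,(N^0\cap U_0).
\]
Conjugation by $N^0$ preserves $N^+$ and its Haar measure. So over every point of $\pi(Y')\Omega^0$, the fibre of $E_{\gamma'}$ has measure at least $\e^{c\theta r-o(r)}|N^+\cap U_{t'}|$. By~\eqref{plus}, \eqref{one}, \eqref{two} and~\eqref{product},
\[
h=m_{\gamma'}(0)\ge\varphi_{\gamma'}(0)+h\langle v,t'\rangle+c\theta\ge m_\gamma(0)+c\theta=h+c\theta,
\]
which is absurd.
\end{proof}

\section{Polynomial growth of the constant}\label{sec:poly}
\begin{theorem}\label{thm:poly}
Let $G$ be amenable and $p\in[1,\infty)$. If $G$ has polynomial growth, then $P_p(\cdot,\chi)$ is polynomial for every $\chi$. If $v\in\fa$ is a unit vector at which all roots are positive, then $P_p(\cdot,\chi)$ is polynomial for $\chi=\delta\,\e^{\kappa\langle v,t\rangle}$ and all large $\kappa$.
\end{theorem}

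\begin{proof}
If $G$ has polynomial growth and $\psi=1$, use Theorem~\ref{thm:upper}. So let $\psi=\e^{\kappa\langle v,t\rangle}$ with $\kappa>0$, and let $r$ be large. Let $X_*$ be the horizontal unit vector with $\dd t(X_*)=v$, so that $Z\log\psi=\kappa\langle Z,X_*\rangle$ for horizontal $Z$. Call a horizontal $Z$ with $|Z|\le1$ \emph{good} if all roots are nonnegative at $\dd t(Z)$, and \emph{bad} otherwise. There is $\epsilon>0$, independent of $\kappa$, such that $\langle Z,X_*\rangle\le1-\epsilon$ for all bad $Z$.

Let $g$ be reached from $e$ in time at most $r$ with good velocities. Then $\Ad(g^{-1})$ solves a block triangular linear system with bounded coefficients and nonexpanding diagonal blocks, so $\|\Ad(g^{-1})\|\le r^C$. Also $n(g)\in U(t(g),C\log r)$ by~\eqref{step}, so all such $g$ are covered by $r^C$ unit balls.

Given $x\in B_r$, let $x'$ be as in Lemma~\ref{lem:chain}. Join $e$ to $x'$ in time $r-1$ with horizontal velocity $Z(\sigma)$, $|Z|\le1$. We move the endpoint in two stages. First, as $\sigma$ decreases from $r-1$ to $0$, we replace $Z$ by $X_*$ at the bad times in $[\sigma,r-1]$. Then we do the same with the remaining times. The endpoint travels from $x'$ to $o=\exp((r-1)X_*)$ within the closure of $B_{r-1}$, and $\psi$ never decreases. Its velocity is $0$ or $\Ad(g^{-1})(X_*-Z(\sigma))$, where $g$ corresponds to the part of the path after time $\sigma$, all of whose velocities are good. So its trajectory has Riemannian length at most $r^C$, and contains a chain from $x'$ to $o$ of at most $r^C$ steps of $d_C$-length at most $1$.

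By Lemma~\ref{lem:chain}, H\"older's inequality and Fubini's theorem, it suffices to prove the following: for each $y$, the points $x$ whose trajectory meets $B(y,2)$ lie in a set of $\mu$-measure at most $r^C\psi(y)$.

Suppose that the meeting occurs in the first stage, when the set of modified times has measure in $[j,j+1)$. Then $\psi(x)\le C\e^{-\kappa\epsilon j}\psi(y)$. Moreover, $y^{-1}x$ is reached from $e$ by $r^C$ bounded steps along which $|t|\le2j+C$. By~\eqref{shift} and~\eqref{step}, $n(y^{-1}x)\in U(0,Cj+C\log r)$. This confines $x$ to a set of $\lambda$-measure at most $r^C\e^{C_1j}$, with $C_1$ independent of $\kappa$. Summing over $j\le r$ gives the required bound if $\kappa\epsilon\ge C_1$. If there are no roots, only $j=0$ occurs, and $\kappa$ is arbitrary.

Suppose that the meeting occurs in the second stage. The first stage then ends in one of the $r^C$ unit balls above, whose centre $y_1$ satisfies $\psi(y_1)\le C\psi(y)$. It remains to apply the previous case to each such $y_1$.
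\end{proof}

\begin{corollary}\label{cor:main}
Suppose that $G$ is amenable or that $\mathbf X$ is a basis of $\mathfrak g$, and let $p\in[1,\infty)$.
\begin{itemize}
\item[(i)] If $G$ has polynomial growth, $P_p(\cdot,\chi)$ is polynomial for every $\chi$.
\item[(ii)] If $G$ is amenable, satisfies \textup{(NC)} and has exponential growth, then $P_p(\cdot,\chi)$ is exponential for $\chi=\delta$ and polynomial for some other $\chi$.
\item[(iii)] In all other cases $P_p(\cdot,\chi)$ is exponential for every $\chi$.
\end{itemize}
In particular, the constant for the left Haar measure is exponential if and only if that measure is nondoubling.
\end{corollary}

\begin{proof}
For $\chi=\delta$, the condition $h>c(\psi)$ says that $G$ has exponential growth. Condition (NC) means that all roots are positive at some $v$. So (i), (ii) and the nonamenable case of (iii) follow from Theorems~\ref{thm:exp} and~\ref{thm:poly}. If $G$ is amenable and $h=c(\psi)=|\omega|$, then~\eqref{entropy} gives $|\omega-\beta|\le|\omega|$, hence $\langle\omega,\beta\rangle>0$, for every root $\beta$. Thus Theorem~\ref{thm:exp}(a) applies to every $\chi$ when (NC) fails.
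\end{proof}

\section{A scale-invariant inequality on $\mathrm{SL}(3,\R)$}\label{sec:SL3}
We finally show that the hypothesis of Corollary~\ref{cor:main} cannot be dropped. On $G=\mathrm{SL}(3,\R)$, with its Haar measure, consider
\[
X_1=\tfrac13\operatorname{diag}(2,-1,-1),\qquad X_2=\tfrac12(E_{12}+E_{21}),\qquad X_3=\tfrac12(E_{13}+E_{31}).
\]
Taking brackets with $X_1$, one obtains the matrix units $E_{12},E_{21},E_{13},E_{31}$, so H\"ormander's condition holds.

\begin{theorem}\label{thm:SL3}
For these vector fields and all $p\in[1,\infty)$, one has $P_p(r,1)\le Cr$ for all $r>0$. For large $r$, $P_p(r,1)\approx r$ and $\lambda(B_r)\approx r\,\e^{2r}$.
\end{theorem}

By Theorem~\ref{thm:exp}, the constant becomes exponential as soon as the three fields are completed to a basis.

\begin{proof}
Let $K=\mathrm{SO}(3)$ and $a(s,t)=\exp\big(sX_1+\frac t3\operatorname{diag}(1,1,-2)\big)$. Every $g$ can be written as $k\,a(s,t)\,k'$ with $k,k'\in K$ and $s,t\ge0$. In these coordinates
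\begin{equation}\label{KAK}
\dd\lambda=c\,\sinh s\,\sinh t\,\sinh(s+t)\,\dd s\,\dd t\,\dd k\,\dd k',
\end{equation}
and $s+t=\log(\|g\|\|g^{-1}\|)$ for the operator norm.

The symmetric matrix $\sum_ib_iX_i+\frac{b_1}3I$ has eigenvalues $0$ and $(b_1\pm|b|)/2$. So the extreme eigenvalues of $\sum_ib_iX_i$ differ by exactly $|b|$, and $\log(\|g\|\|g^{-1}\|)$ grows at rate at most $1$ along horizontal curves of unit speed. On the other hand, $K$ is bounded and $\frac13\operatorname{diag}(1,1,-2)$ is $K$-conjugate to $-X_1$. Hence
\begin{equation}\label{shape}
s+t\le|k\,a(s,t)\,k'|\le s+t+C.
\end{equation}
With~\eqref{KAK}, this gives the volume estimate. It also shows that $\{s<r/3\}$ and $\{s>2r/3\}$ each occupy a fixed proportion of $B_r$. As $s$ is a Lipschitz function of $g$, we get $P_p(r)\ge cr$.

For the upper bound we may assume, by~\eqref{old}, that $r$ is large. Let $f$, $u$ and $Af$ be as in Section~\ref{sec:upper}. Let $R=\lfloor r\rfloor-C_2$, where $C_2$ is a large integer; then all the geodesics of bounded length used below lie in $B_{r-1}$. For integers $s,t\ge0$ with $s+t\le R$, put
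\[
F_{s,t}(k)=Af(k\,a(s,t)),\qquad\varepsilon_{s,t}=\|S_Cu(\cdot\,a(s,t))\|_{L^p(K)}.
\]
We write $\|\cdot\|_K$ for the norm of $L^p(K)$. The density in~\eqref{KAK} is comparable to $\e^{2(s+t)}$ on $(s,t)+[1,2]^2$, so
\begin{equation}\label{energy}
\sum_{s,t}\e^{2(s+t)}\varepsilon_{s,t}^p\le C\|S_{C'}u\|_p^p\le C\|u\|_p^p.
\end{equation}
In particular,
\[
\mathcal E:=\sum_{s+t=R}\varepsilon_{s,t}\le CR^{1-1/p}\e^{-2R/p}\|u\|_p.
\]
By Lemma~\ref{lem:chain}(i), $\|F_{s,t}-F_{s',t'}\|_K\le C\varepsilon_{s,t}$ if $|s-s'|,|t-t'|\le1$. Hence $\|F_{s,t}-F_{R,0}\|_K\le C\mathcal E$ whenever $s+t=R$.

Let $K_1$ and $K_3$ be the groups of rotations about the first and the third axis. They commute with $a(R,0)$ and $a(0,R)$ respectively. So Lemma~\ref{lem:chain}(i) gives
\[
\|F_{R,0}(\cdot\,k)-F_{R,0}\|_K\le C\mathcal E\quad(k\in K_1),\qquad\|F_{0,R}(\cdot\,k)-F_{0,R}\|_K\le C\mathcal E\quad(k\in K_3).
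\]
Since $\|F_{0,R}-F_{R,0}\|_K\le C\mathcal E$ and $K=K_1K_3K_1$, the first inequality holds for all $k\in K$. Averaging over $k$, we find a constant $b$ with $\|F_{R,0}-b\|_K\le C\mathcal E$. Therefore
\[
\|F_{s,t}-b\|_K\le C\mathcal E+C\sum_{j=0}^{R-s-t}\varepsilon_{s+j,t}.
\]
By~\eqref{KAK}, \eqref{shape}, Lemma~\ref{lem:chain}(i), Minkowski's inequality and~\eqref{energy},
\begin{align*}
\|Af-b\|_{L^p(B_R)}&\le C\Big(\sum_{s,t}\e^{2(s+t)}\big(\|F_{s,t}-b\|_K+\varepsilon_{s,t}\big)^p\Big)^{1/p}\\
&\le C(R\,\e^{2R})^{1/p}\mathcal E+C\sum_{j\ge0}\e^{-2j/p}\|u\|_p\le CR\,\|u\|_p.
\end{align*}
Finally, from $x\in B_r$ move a bounded distance along a geodesic to $e$, to the centre of a unit ball contained in $B_R$. Lemma~\ref{lem:chain} and an average over that ball give
\[
|f(x)-b|\le CTu(x)+CS_Cu(x)+CS_C\big(|Af-b|\mathbf 1_{B_R}\big)(x).
\]
Thus $\|f-b\|_{L^p(B_r)}\le Cr\|u\|_p$, which completes the proof.
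\end{proof}

\end{document}
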